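\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sD}{\mathcal D}
\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\sV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\tX}{\widetilde X}
\newcommand{\bX}{\overline X}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\partial\overline\partial}
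\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The toroidal volume form formula]{The toroidal volume form formula characterizes locally symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yau and Zhang expressed the K\"ahler--Einstein volume form of a Siegel variety, near a corner of a smooth toroidal compactification, through a homogeneous polynomial in the logarithms of the norms of the boundary sections. We prove the converse. A complete K\"ahler--Einstein manifold of finite volume is locally symmetric as soon as such a formula holds, with real-analytic data, at one corner of one partial compactification. The polynomial may be replaced by an arbitrary smooth homogeneous function. That function is then forced to be a product of powers of determinants, and the corner is forced to be toroidal. The statement fails for continuous data. The main step extends the Nadel--Frankel splitting theorem to all complete K\"ahler--Einstein manifolds of negative Ricci curvature and finite volume.
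\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

The complete K\"ahler--Einstein metric of a quasi-projective manifold can rarely be written down. Siegel varieties are an exception. Let $\mathcal A_{g,\Gamma}=\Gamma\backslash\mathfrak H_g$ be a Siegel variety of neat level and of dimension $n=g(g+1)/2$, and take a smooth toroidal compactification with simple normal crossing boundary. A top-dimensional cone $\sigma$ gives $n$ boundary divisors $\{s_j=0\}$ through a common point, which we call a corner. Building on work of Mumford \cite{Mu} and Wang \cite{Wa}, Yau and Zhang \cite{YZ} proved that the volume form is
\begin{equation}\label{eq:YZ}
\Phi=\frac{d\sV}{\big(\prod_{j=1}^n\|s_j\|^2\big)\,F_\sigma(\log\|s_1\|,\dots,\log\|s_n\|)^{g+1}} .
\end{equation}
Here $F_\sigma$ is a homogeneous polynomial of degree $g$, the $\|\cdot\|$ are Hermitian metrics, and $d\sV$ is a continuous volume form on a partial compactification. Their local computation shows that near the corner the metrics and $d\sV$ can be chosen real-analytic. From the Einstein condition they derived a real Monge--Amp\`ere equation for $F_\sigma$. Their motivation was Yau's idea that the K\"ahler--Einstein metric should help to single out good compactifications.

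Our aim is to turn this theorem into a characterization. Let $\bX$ be any complex manifold of dimension $n$ and $D$ a normal crossing divisor. Suppose that $X=\bX\setminus D$ has a complete K\"ahler--Einstein metric of negative Ricci curvature and finite volume. (When $\bX$ is compact, the volume is finite by the Ahlfors--Schwarz lemma.) At a point $p$ lying on exactly $r\ge1$ branches of $D$, consider the formula
\begin{equation}\label{eq:main}
\Phi=\frac{d\sV}{\big(\prod_{j=1}^r\|s_j\|^2\big)\,F(-\log\|s_1\|^2,\dots,-\log\|s_r\|^2)} ,
\end{equation}
where the volume form $d\sV$ and the metrics are real-analytic near $p$, and $F$ is \emph{any} smooth positive homogeneous function on $\R^r_{>0}$. The degree of $F$ necessarily lies between $2r$ and $n+r$ (Lemma \ref{lem:free}). We say that $\Phi$ is \emph{of toroidal type at $p$} if the degree is $n+r$. At a corner, where $r=n$, this is automatic. Volume forms of toroidal type occur over every zero-dimensional cusp of a locally symmetric variety (Proposition \ref{prop:direct}). Our main result is the converse:

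\smallskip
\noindent\emph{If $\Phi$ is of toroidal type at a single point $p$, then $X$ is a quotient of a bounded symmetric domain} (Theorem \ref{thm:main}). \emph{If $p$ is a corner, then the domain is of tube type, $\bX$ is toroidal near $p$, and
\[
F(y)=c\prod_i\det{}_i(y_1A_1+\dots+y_nA_n)^{2n_i/r_i},
\]
where the $\det_i$ are the determinants of simple Euclidean Jordan algebras of dimensions $n_i$ and ranks $r_i$} (Theorem \ref{thm:corner}).
\smallskip

In particular, for odd $g\ge3$ the formula \eqref{eq:YZ}, with an irreducible polynomial and real-analytic data, characterizes Siegel varieties up to commensurability (Corollary \ref{cor:siegel}). The main result is false without finite volume (Example \ref{ex:volume}). It is also false if $d\sV$ is only continuous, even for projective $\bX$ (Example \ref{ex:continuous}). We do not settle the intermediate case of $C^\infty$ data. For degrees smaller than $n+r$, which do not occur in \eqref{eq:YZ}, we treat only rotation-invariant data.

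The proof has a local part and a global part. The local part shows that \eqref{eq:main} hides $r$ Killing fields, although no symmetry is assumed of the data (Proposition \ref{prop:killing}). The global part is the following statement, which needs neither a compactification nor a bound on sectional curvature:

\smallskip
\noindent\emph{Every complete K\"ahler--Einstein manifold of negative Ricci curvature and finite volume has a finite cover $X_1\times X_2$, where $X_1$ is locally symmetric and $X_2$ has no nonzero local holomorphic Killing field} (Theorem \ref{thm:split}).
\smallskip

For compact manifolds this is the theorem of Nadel \cite{Na} and Frankel \cite{Fr}; see also Farb and Weinberger \cite{FW}. In finite volume, the closest work known to us is that of Liu and Wu \cite{LW}. They prove that the automorphism group of the universal cover has semisimple identity component when that cover is a bounded pseudoconvex domain. They obtain symmetry for contractible, uniformly squeezing covers with non-discrete automorphism group, under an irreducibility assumption on the fundamental group. Our proof of semisimplicity follows Nadel's strategy. In place of Frankel's harmonic maps we use the vanishing of invariant holomorphic tensors, which makes the complex isotropy algebras parabolic.

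On the side of the real Monge--Amp\`ere equation, Wei \cite{Wei} recently showed that an irreducible complete hyperbolic polynomial whose Hessian determinant is a constant times a power of it is a Jordan determinant. We use no result of this kind. For a general homogeneous $F$ the equation has many other solutions, and it is finite volume that excludes them.

\bigskip
\noindent{\bf Notation.}
Throughout, $X$ is a connected complex manifold of dimension $n$, and $\omega=\ii\sum h_{j\bar k}\,dz_j\wedge d\bar z_k$ is a K\"ahler form with $\Ric\omega=-\omega$. Such a metric is real-analytic. We put $\Phi=\omega^n/n!$ and $\Delta=\sum h^{j\bar k}\partial_j\partial_{\bar k}$. The Einstein condition reads $\omega=\ii\ddb\log\Phi$.

The universal cover is $\tX$, with deck group $\Gamma$. A \emph{Killing field} will always mean a real vector field preserving both the metric and the complex structure $J$. By Nomizu's theorem \cite{No} and analytic continuation, a Killing field on a connected open subset of $\tX$ extends to $\tX$.

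\section{Symmetries of K\"ahler--Einstein manifolds of finite volume}

In this section $X$ is complete and has finite volume. The holomorphic isometries of $\tX$ form a Lie group $\widehat G$ acting properly. Let $G$ be its identity component. We identify the Lie algebra $\fg$ with the space of Killing fields on $\tX$. The group $\Gamma$ acts on $\fg$ by automorphisms.

\subsection{Growth of Killing fields and a vanishing lemma}
Fix $o\in X$. For a unit vector $v$ at $o$, let $T_v\in(0,\infty]$ be the cut time of the geodesic with initial velocity $v$. The lifts $\gamma_v$ of these geodesics from a fixed point over $o$, for $0\le t<T_v$, sweep out a fundamental domain $\sF\subset\tX$ up to a null set. Let $\sF_R$ be the part where $t\le R$. The estimate of Jacobi fields through the trace of the Riccati equation, used below, is an idea found in Colding and Naber \cite{CN}.

\begin{lemma}\label{lem:growth}
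For every $\xi\in\fg$ we have
\[
\int_{\sF_R}\big(\log(2+|\xi|)\big)^{3/2}\,\Phi=O(R^{3/2})\qquad(R\to\infty).
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $T_v>3\delta$ for all $v$. The constants below do not depend on $v$. We first show that
\begin{equation}\label{eq:jacobi}
\log\big(2+|\xi|(\gamma_v(t))\big)\le C(1+t)\big(1+(T_v-t)^{-1/2}\big)\qquad(0\le t<T_v).
\end{equation}
We may assume $t\ge3\delta$. Put $T=\min(T_v,t+1)$. No two points of $\gamma_v|_{(0,T]}$ are conjugate.

For $a\in\{\delta,T\}$, the Jacobi fields $I$ vanishing at $a$ satisfy $I'=S_aI$, with $S_a$ a symmetric solution of the Riccati equation. The operator $S_T$ is defined on $(0,T)$, and $S_\delta$ on $(\delta,T)$. Since the Ricci curvature is constant, $m=\tr S_a$ satisfies
\[
m'+\frac{m^2}{2n}\le m'+|S_a|^2\le C .
\]
Comparison with the hyperbolic cotangent, forwards and backwards, gives $|m|\le C(1+1/d)$, where $d$ is the distance to the ends of the interval of definition. Integrating the second inequality, we obtain
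\[
\int_\delta^t|S_T|^2+\int_{2\delta}^t|S_\delta|^2\le C\Big(1+t+\frac1{T-t}\Big).
\]
By Cauchy--Schwarz, $\int_\delta^t|S_T|$ and $\int_{2\delta}^t|S_\delta|$ are bounded by the right side of \eqref{eq:jacobi}.

Along $\gamma_v$ the field $\xi$ is a Jacobi field. Write it as $I_1+I_2$, with Jacobi fields such that $I_1(\delta)=0$ and $I_2(T)=0$. Then
\[
|I_2(s)|\le|\xi(\delta)|\exp\int_\delta^s|S_T|\quad(\delta\le s\le t),\qquad
|I_1(t)|\le\big(|\xi(2\delta)|+|I_2(2\delta)|\big)\exp\int_{2\delta}^t|S_\delta| .
\]
As $\xi$ is bounded on $\sF_{2\delta}$, this proves \eqref{eq:jacobi}.

It remains to see that $(T_v-t)^{-3/4}$ is integrable on $\sF$. Let $j_v(t)$ be the volume density in polar coordinates. Bishop's comparison theorem gives $j_v(t)\le Cj_v(s)$ for $\delta\le s\le t\le s+2\delta$ and $t<T_v$. Hence, when $T_v$ is finite,
\[
\int_{T_v-\delta}^{T_v}(T_v-t)^{-3/4}j_v(t)\,dt\le C\int_{T_v-2\delta}^{T_v-\delta}j_v(s)\,ds .
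\]
So the integral over $\sF$ is at most $C\operatorname{vol}(X)$.
\end{proof}

The map $\xi\mapsto\xi^{1,0}$ sends a tensor $\tau\in\fg^{\otimes k}$ to a holomorphic section $\widehat\tau$ of $(T^{1,0}\tX)^{\otimes k}$.

\begin{lemma}\label{lem:vanish}
Let $k\ge1$, and let $W\subset\fg^{\otimes k}$ be a $\Gamma$-stable subspace with a $\Gamma$-invariant inner product. Then $\widehat\tau=0$ for all $\tau\in W$.
\end{lemma}

\begin{proof}
For an orthonormal basis $(\tau_a)$ of $W$, the function $f=\sum|\widehat\tau_a|^2$ descends to $X$. Bochner's formula gives $\Delta f=\sum|\nabla\widehat\tau_a|^2+kf$, and $|\partial f|^2\le f\sum|\nabla\widehat\tau_a|^2$. Thus $\psi=\log(2+f)$ satisfies $\Delta\psi\ge kf/(2+f)$.

We conclude by the cutoff argument of Yau and Karp (cf.\ \cite{Ka}). Let $\chi$ be $1$ on $B(o,R)$ and $0$ outside $B(o,2R)$, with $|\nabla\chi|\le1/R$. Integration by parts, Cauchy--Schwarz and Lemma \ref{lem:growth} give
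\[
\int_X\chi^2\psi^{1/2}\Delta\psi\;\Phi\le C\int_X\psi^{3/2}|\nabla\chi|^2\,\Phi=O(R^{-1/2}).
\]
Letting $R\to\infty$ yields $f=0$.
\end{proof}

\subsection{Semisimplicity}

\begin{lemma}\label{lem:abelian}
If $\xi_1,\dots,\xi_k\in\fg$ are linearly independent and commute, then $\xi_1^{1,0}\wedge\dots\wedge\xi_k^{1,0}$ is not identically zero.
\end{lemma}

\begin{proof}
Take a small ball on which the pointwise real span of the $\xi_i$ has maximal dimension $l$, say with basis $\xi_1,\dots,\xi_l$. If $l<k$, write $\xi_k=\sum_{i\le l}f_i\xi_i$. Commutativity gives $df_i(\xi_j)=0$. The Killing equation gives $\sum_i(df_i\otimes\xi_i^\flat+\xi_i^\flat\otimes df_i)=0$. Contracting with $\xi_j$, we get $\sum_i\langle\xi_i,\xi_j\rangle df_i=0$. So the $f_i$ are constant, a contradiction. Thus $l=k$.

For $\xi\in\fg$, the function $\mu_\xi=\ii\operatorname{div}\xi^{1,0}$ is real, and $d\mu_\xi=\iota_\xi\omega$ by the Einstein condition. It is preserved by every holomorphic isometry that preserves $\xi$. Hence $\omega(\xi_i,\xi_j)=\xi_j\mu_{\xi_i}=0$. Vectors that are independent over $\R$ and span an $\omega$-isotropic space are independent over $\C$.
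\end{proof}

\begin{proposition}\label{prop:ss}
The group $\Gamma_0=\Gamma\cap G$ is a lattice in $G$, and $\fg$ is semisimple with no compact simple ideal.
\end{proposition}

\begin{proof}
Let $dk$ be a left Haar measure on $\widehat G$. Let $E\subset G$ be a Borel fundamental domain for the left action of $\Gamma_0$. The sets $\gamma E$, $\gamma\in\Gamma$, are disjoint. For a nonzero continuous function $\chi\ge0$ on $\tX$ with compact support, unfolding gives
\[
\operatorname{vol}(E)\int_{\tX}\chi\,\Phi=\int_{\tX}\int_E\chi(k^{-1}x)\,dk\,\Phi(x)\le\int_\sF\int_{\widehat G}\chi(k^{-1}x)\,dk\,\Phi(x).
\]
The last inner integral is continuous, $\widehat G$-invariant and zero outside $\widehat G\cdot\operatorname{supp}\chi$, so it is bounded. Hence $\Gamma_0\backslash G$ has finite measure. Right translations preserve this total mass, so $G$ is unimodular and $\Gamma_0$ is a lattice.

The sum of the compact simple ideals of $\fg$ is $\Gamma$-stable, and its Killing form is definite. It is zero by Lemma \ref{lem:vanish}.

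We may therefore apply a theorem of Mostow (\cite[Lemma 3.9]{Mo}, see also \cite{Ge}): if the Lie algebra of a connected Lie group has no compact simple ideal, then every lattice meets the nilradical $N$ in a lattice of $N$. Suppose $N\ne1$. If the maximal compact subgroup of $N$, a central torus, is nontrivial, let $\mathfrak a$ be its Lie algebra. Otherwise $N$ is simply connected and $\Gamma$ meets its centre in a lattice \cite[Chapter II]{Ra}; let $\mathfrak a$ be the Lie algebra of the centre. In both cases $\mathfrak a$ is a nonzero abelian subalgebra, and $\Gamma$ preserves a lattice in it. So $\Gamma$ acts by $\pm1$ on the top exterior power of $\mathfrak a$. Lemmas \ref{lem:vanish} and \ref{lem:abelian} now contradict each other. Hence $N=1$, and $\fg$ is semisimple.
\end{proof}

\subsection{Splitting off a bounded symmetric domain}
For $x\in\tX$, let $\fq_x$ be the kernel of the evaluation map $\fg_\C\to T^{1,0}_x\tX$. It is a complex subalgebra. The algebra $\fg_x=\fq_x\cap\fg$ is the Lie algebra of the compact stabilizer of $x$.

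\begin{lemma}\label{lem:parabolic}
For every $x$, the subalgebra $\fq_x$ is parabolic and the orbit $Gx$ is a complex submanifold. Moreover $\fg_x$ contains a Cartan subalgebra $\ft$ of $\fg$, and the weights of $\ft$ on the complex vector space $T_x(Gx)$ are distinct and lie in an open half-space.
\end{lemma}

\begin{proof}
Through the Killing form, the multilinear form $\tr(\ad P_1\cdots\ad P_k)$ defines a tensor $\tau_k\in\fg^{\otimes k}$ fixed by all automorphisms of $\fg$. By Lemma \ref{lem:vanish}, $\widehat\tau_k(x)=0$. This says that
\[
\tr(\ad P_1\cdots\ad P_k)=0\qquad\text{for all }k\ge1\text{ and }P_1,\dots,P_k\in\fq_x^\perp .
\]
So the trace vanishes on the non-unital associative algebra generated by $\ad\fq_x^\perp$, and all elements of this algebra are nilpotent. The Lie algebra generated by $\fq_x^\perp$ therefore lies in the nilradical $\mathfrak b^\perp$ of a Borel subalgebra $\mathfrak b$. Thus $\fq_x\supset\mathfrak b$ is parabolic, and $\fq_x^\perp\subset\fq_x$.

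A real element of $\fq_x^\perp$ is nilpotent, and it is semisimple because it lies in $\fg_x$. Hence $\fq_x^\perp\cap\overline{\fq}_x^\perp=0$, that is, $\fq_x+\overline\fq_x=\fg_\C$. It follows that $\fg+\fq_x=\fg_\C$. So $T_x(Gx)\cong\fg_\C/\fq_x$ is a complex subspace.

Two parabolic subalgebras always have a Cartan subalgebra in common. Since $\fg_x\otimes\C=\fq_x\cap\overline\fq_x$, the algebras $\fg_x$ and $\fg$ have the same rank. Take $\ft$ maximal abelian in $\fg_x$. Its weights on $\fg_\C/\fq_x$ are distinct roots, all negative for a suitable ordering.
\end{proof}

\begin{theorem}\label{thm:split}
Let $X$ be a complete K\"ahler manifold of finite volume with $\Ric\omega=-\omega$. There is a holomorphic isometry $\tX\cong\sD\times M$, where $\sD$ is a bounded symmetric domain and every Killing field of $\tX$ is tangent to $\sD$. Either factor may be a point. A finite \'etale cover of $X$ is a product $(\Gamma_0\backslash\sD)\times(\Gamma_1\backslash M)$.
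\end{theorem}

\begin{proof}
We may assume $\fg\neq0$. Let $U$ be a connected open set on which the orbits have maximal dimension. On $U$, let $\Pi$ be the orthogonal projection onto the tangent spaces of the orbits. Fix $x\in U$, put $V=T_x(Gx)$, and take $\ft$ as in Lemma \ref{lem:parabolic}. By the slice theorem and maximality of the dimension, $\ft$ acts trivially on $V^\perp$.

The tensor $\nabla\Pi$ at $x$ is determined by the $\ft$-invariant bilinear map
\[
\beta:T_x\tX\times V\to V^\perp,\qquad \beta(v,v')=(\nabla_v\Pi)v' .
\]
It vanishes on $V^\perp\times V$, because no weight of $V$ is zero. On $V\times V$ it is the second fundamental form of a complex submanifold, hence complex bilinear. It vanishes there because no two weights of $V$ add up to zero. So $\Pi$ is parallel on $U$.

On a simply connected real-analytic manifold the local and global holonomy groups coincide \cite[Chapter II, \S10]{KN}. Hence $\Pi$ extends to a parallel projection on $\tX$ commuting with $J$. De Rham's theorem gives $\tX=\sD\times M$, with $T\sD$ the image of $\Pi$. Killing fields are tangent to $\sD$ on $U$, hence everywhere. The orbit $Gx$ is open and closed in its copy of $\sD$, so $G$ is transitive on $\sD$.

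Choose a Cartan decomposition $\fg=\fk\oplus\mathfrak p$ with $\fg_x\subset\fk$. Then $\fk=\ft+[\fk,\fk]$, and the connected subgroup $K'$ with Lie algebra $[\fk,\fk]$ is compact. The tangent space of $K'x$ at $x$ is the image of $\fk$, a $\ft$-stable real subspace of $V$. The weight lines of $V$ are pairwise non-isomorphic irreducible real representations of $\ft$, so this subspace is a sum of weight lines. Thus $K'x$ is a compact complex submanifold of $\sD$.

A suitable wedge product of Killing fields gives a holomorphic section $s$ of $\det T^{1,0}\sD$ with $s(x)\neq0$. Where $s\ne0$ we have $\ii\ddb\log|s|^2=\omega>0$. By the maximum principle $K'x$ is a point. Therefore $\fg_x=\fk$, and $\sD$ is Hermitian symmetric of noncompact type, with $G=\Aut(\sD)^0$.

The group $\Gamma$ normalizes $G$, so it preserves the splitting. A subgroup $\Gamma'\supset\Gamma_0$ of finite index acts on $\sD$ through $G$, and its image normalizes $\Gamma_0$. By Borel's density theorem the lattice $\Gamma_0$ has finite index in its normalizer \cite[Chapter V]{Ra}. The preimage of $\Gamma_0$ in $\Gamma'$ thus has finite index, and it is of the form $\Gamma_0\times\Gamma_1$.
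\end{proof}

\section{Volume forms of toroidal type and their local symmetries}

\subsection{Volume forms associated to cusps}
From now on $X=\bX\setminus D$, where $D$ is a normal crossing divisor in a complex manifold $\bX$. Let $p$ lie on exactly $r\ge1$ branches of $D$. Let $s_1,\dots,s_r$ be the canonical sections of their line bundles near $p$, and put $O=\R^r_{>0}$.

\begin{definition}
A smooth function $F:O\to\R_{>0}$, homogeneous of some real degree $\kappa$, is a \textbf{local volume function} at $p$ if \eqref{eq:main} holds near $p$ for some real-analytic Hermitian metrics and some positive real-analytic volume form $d\sV$ on a neighbourhood of $p$ in $\bX$. We say that $\Phi$ is \textbf{of toroidal type} at $p$ if it has a local volume function of degree $n+r$.
\end{definition}

The following form of the volume formula is a standard consequence of the construction in \cite{AMRT}; compare \cite{Mu,Wa,YZ}.

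\begin{proposition}\label{prop:direct}
Let $\bX$ be a smooth toroidal compactification of a quotient of a bounded symmetric domain $\sD$ by a neat arithmetic group. Let $\sigma$ be a top-dimensional cone in the decomposition attached to a zero-dimensional cusp. Then $\Phi$ is of toroidal type at every point of the stratum of $\sigma$.
\end{proposition}

\begin{proof}
The cusp realizes $\sD$ as a Siegel domain
\[
\{(z,\zeta)\in\C^r\times\C^{n-r}\mid Y:=z+\bar z-q(\zeta)\in\Omega\},
\]
with $q$ a vector-valued Hermitian form. Choose the coordinates so that $\sigma=\overline O$ and the lattice of translations in $z$ is $2\pi\ii\Z^r$. Then $w_j=e^{-z_j}$ and $\zeta$ are coordinates on $\bX$ along the stratum. The unipotent radical of the stabilizer of the cusp acts with Jacobian one, transitively on each level set of $Y$. So the density of $\Phi$ in $(z,\zeta)$ has the form $1/F(Y)$. Invariance under $(z,\zeta)\mapsto(tz,t^{1/2}\zeta)$ shows that $F$ is homogeneous of degree $n+r$. Take $\|s_j\|^2=|w_j|^2e^{q_j(\zeta)}$.
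\end{proof}

\subsection{Two lemmas on local volume functions}
The rest of this section is local; completeness and finite volume are not used. Let $F$ be a local volume function of degree $\kappa$ at $p$. Take coordinates $(w,\zeta)\in\C^r\times\C^{n-r}$ on a small polydisc $P$ centred at $p$, with $D=\{w_1\cdots w_r=0\}$. Put
\[
w_j=e^{-z_j},\qquad x_j=z_j+\bar z_j,\qquad Y_j=-\log\|s_j\|^2=x_j+a_j,\qquad u=-\log F .
\]
Let $\sL f$ denote the complex Hessian of $f$ in the coordinates $(z,\zeta)$. Formula \eqref{eq:main} and the Einstein condition say that
\[
\omega=\ii\ddb\varphi,\qquad \det\sL\varphi=e^\varphi,\qquad \varphi=b+u(Y),
\]
where $b$ and the $a_j$ are real-analytic on $P$.

We work in the logarithmic tangent bundle of $P$, with frame $\partial_{z_j}=-w_j\partial_{w_j}$, $\partial_{\zeta_k}$. Put $\theta_j=\partial Y_j=dz_j+\partial a_j$, and shrink $P$ so that the matrix $(\theta_j(\partial_{z_k}))$ is invertible. For $y\in O$, define Hermitian forms with real-analytic coefficients on $P$ by
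\[
B=\sL b,\qquad A(y)=\sum_ju_j(y)\sL a_j,\qquad S(y)=\sum_{j,k}u_{jk}(y)\theta_j\overline\theta_k,
\]
where subscripts on $u$ denote derivatives. Let $h(y)=B+A(y)+S(y)$. Then $\sL\varphi=h(Y)$, and homogeneity gives
\begin{equation}\label{eq:pencil}
h(ty)=B+t^{-1}A(y)+t^{-2}S(y)\qquad(t>0).
\end{equation}

Expand a real-analytic function or matrix near $p$ as
\[
f=\sum_{\gamma\in\Z_{\ge0}^r}f_\gamma,\qquad f_\gamma=\sum_{\alpha+\beta=\gamma}f_{\alpha\beta}(\zeta,\bar\zeta)\,w^\alpha\bar w^\beta .
\]
The frame fields and their conjugates preserve this grading. Call $\lambda\in O$ \emph{generic} if its entries are independent over $\Q$. For generic $\lambda$ and $f\not\equiv0$, the \emph{exponent} of $f$ is the unique $\gamma$ minimizing $\langle\gamma,\lambda\rangle$ subject to $f_\gamma\not\equiv0$. The \emph{leading term} of $f$ is
\[
f^\circ=f_\gamma=\lim_{\tau\to\infty}e^{\tau\langle\gamma,\lambda\rangle}f(e^{-\tau\lambda_1}w_1,\dots,e^{-\tau\lambda_r}w_r,\zeta).
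\]
It is defined for all $w\in\C^r$.

The first lemma says that the logarithms $Y_j$ behave as independent variables.

\begin{lemma}\label{lem:free}
For every $y\in O$, the form $h(y)$ is positive definite on $P$, and
\begin{equation}\label{eq:free}
\det h(y)=e^{b+u(y)} .
\end{equation}
The matrix $(u_{jk})$ is positive definite, and $\kappa$ is an integer with $2r\le\kappa\le n+r$.
\end{lemma}

\begin{proof}
Fix $\zeta$ and a generic $\lambda$. At $y=t\lambda$, the difference of the two sides of \eqref{eq:free} is a finite sum $\sum_\nu t^\nu E_\nu(w)$, with distinct real $\nu$ and real-analytic $E_\nu$. Suppose that some $E_\nu$ is not zero. Among the nonzero terms $(E_\nu)_\gamma$, choose one with $\langle\gamma,\lambda\rangle$ least and then with $\nu$ greatest. It equals $|w^\gamma|$ times a trigonometric polynomial in the arguments of the $w_j$. Fix arguments at which this polynomial is nonzero.

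For large $t$, the contraction principle gives a point $w$ with these arguments at which $Y=t\lambda$ and $x=t\lambda+O(1)$. There the chosen term dominates the sum of all the others. But \eqref{eq:free} holds when $y=Y$, a contradiction. Hence \eqref{eq:free} holds on generic rays, and by continuity for all $y$.

So $h(y)$ is nondegenerate on the connected set $P\times O$. It is positive where $y=Y$, hence everywhere. On $\{w=0\}$ the vectors $\partial_{z_j}$ lie in the kernels of $A(y)$ and $B$. In the coframe $(\theta,d\zeta)$, the form $h(ty)$ is there the direct sum of $t^{-2}(u_{jk}(y))$ and the $\zeta$-block of $B+t^{-1}A(y)$. The last assertions follow.
\end{proof}

\begin{lemma}\label{lem:rank}
Suppose $\kappa=n+r$, and let $W$ be the common kernel of $\theta_1,\dots,\theta_r$. Then $B=0$ on $P$, and for each $y\in O$ the kernel of $A(y)$ is a complement of $W$.
\end{lemma}

\begin{proof}
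Fix $y$, and write $A=A(y)$ and $H=(u_{jk}(y))$. Letting $t\to\infty$ in \eqref{eq:pencil} shows that $B\ge0$.

\emph{Step 1: a determinant identity.} Take a frame whose last $n-r$ vectors span $W$. Multiply its first $r$ vectors by $t$ and the others by $t^{1/2}$. Since $\kappa=n+r$, the determinant of $h(ty)$ in the new frame does not depend on $t$. Letting $t\to0$ shows that $N=A|_W$ is positive definite.

We may therefore choose the first $r$ vectors $Z_1,\dots,Z_r$ to be $A$-orthogonal to $W$, with $\theta_j(Z_k)=\delta_{jk}$. They are real-analytic, and $Z_j=\partial_{z_j}$ on $\{w=0\}$. Let $Q$ be the matrix of $A$ on $Z_1,\dots,Z_r$. Writing $B$ in blocks, we have
\begin{equation}\label{eq:block}
\det\begin{pmatrix}H+tQ+t^2B_{11}&t^{3/2}B_{12}\\ t^{3/2}B_{21}&N+tB_{22}\end{pmatrix}=\det H\det N\qquad(t>0).
\end{equation}
The coefficients of $t$ and $t^2$ in the logarithm of this identity give
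\begin{gather*}
\tr(H^{-1}Q)+\tr(N^{-1}B_{22})=0,\\
2\tr(H^{-1}B_{11})=\tr\big((H^{-1}Q)^2\big)+\tr\big((N^{-1}B_{22})^2\big).
\end{gather*}
As $B\ge0$, it follows that near $p$
\begin{equation}\label{eq:sizes}
|B_{22}|\le C|Q|,\qquad C^{-1}|Q|^2\le|B_{11}|\le C|Q|^2 .
\end{equation}
In particular $B$ vanishes wherever $Q$ does. By analyticity it suffices to prove that $Q=0$ near $p$. Suppose not. Fix a generic $\lambda$, and let $\gamma$ be the exponent of $Q$.

\emph{Step 2: the shape of $Q^\circ$.} The row of $A$ belonging to $\partial_{z_j}$ is divisible by $w_j$, and the column belonging to $\partial_{z_k}$ is divisible by $\bar w_k$. Up to a real-analytic change of basis, $Q$ is the Schur complement $A_{zz}-A_{zW}N^{-1}A_{Wz}$. So its entries lie in the ideal generated by the products $w_j\bar w_k$.

The $(1,1)$-form $\Theta=\sum u_j(y)\ddb a_j$ is closed, since $y$ is fixed. Expand $d\Theta(Z_i,Z_k,\overline Z_j)=0$ by Cartan's formula. The brackets of the fields $Z_l,\overline Z_l$ vanish on $\{w=0\}$, and $\iota_{Z_k}\Theta=\sum_lQ_{kl}\overline\theta_l$. Hence the bracket terms are of higher order than $Q$, and we obtain $\partial_{z_i}Q^\circ_{kj}=\partial_{z_k}Q^\circ_{ij}$. Together with its conjugate, this gives
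\begin{equation}\label{eq:modes}
Q^\circ_{jk}=\sum_{\substack{\alpha+\beta=\gamma\\ \alpha\neq0,\ \beta\ne0}}m_{\alpha\beta}(\zeta,\bar\zeta)\,\alpha_j\beta_k\,w^\alpha\bar w^\beta
\end{equation}
with scalar coefficients $m_{\alpha\beta}$.

\emph{Step 3: the leading term of $B$.} By \eqref{eq:sizes}, $B_{11}$ has exponent $2\gamma$, and $B$ vanishes on $\{w=0\}$. In the coordinate frame, the leading term of $B$ is thus $\sL b_\delta\ge0$ for some $\delta\ne0$.

We claim that its $z$-block is not identically zero. The average of $b_\delta$ over the arguments of the $w_j$ has the form $|w^\delta|c(\zeta,\bar\zeta)$. If the $z$-block were zero, then $c=0$. The semipositive form $\sL b_\delta$ would then have average zero and would vanish, which is absurd. Since $Z_j=\partial_{z_j}$ on $\{w=0\}$, the $z$-block is $B_{11}^\circ$. Hence $\delta=2\gamma$.

For fixed $\zeta$, the function $b_{2\gamma}$ is plurisubharmonic in $z\in\C^r$. It is bounded on each complex hyperplane $\langle\gamma,z\rangle=\text{const}$, so it is constant there. Therefore the Hermitian form $B_{11}^\circ$ vanishes on $\gamma^\perp=\{v\in\C^r\mid\langle\gamma,v\rangle=0\}$.

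\emph{Step 4: the contradiction.} In \eqref{eq:block}, replace $w_j$ by $e^{-\tau\lambda_j}w_j$ and $t$ by $e^{\tau\langle\gamma,\lambda\rangle}t$, and let $\tau\to\infty$. Since $B$ has exponent $2\gamma$, we get
\[
\det(H+tQ^\circ+t^2B_{11}^\circ)=\det H .
\]
This polynomial identity holds for all real $t$. So the Hermitian matrix on the left is positive definite for all real $t$, and $\tr(H^{-1}Q^\circ)=0$. Positivity and Step 3 force $Q^\circ$ to vanish on $\gamma^\perp$.

Both conclusions hold for each term of \eqref{eq:modes} separately. If $m_{\alpha\beta}\ne0$, vanishing on $\gamma^\perp$ shows that $\alpha$ or $\beta$ is proportional to $\gamma$. Then both are positive multiples of $\gamma$, so $\langle\alpha,H^{-1}\beta\rangle>0$. This contradicts the trace condition. Hence $Q^\circ=0$, which is impossible.
\end{proof}

\subsection{Killing fields near the boundary}
The next computation is Schumacher's identity for a family of K\"ahler--Einstein metrics \cite{Sch}.

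\begin{proposition}\label{prop:killing}
Suppose that $\Phi$ is of toroidal type at $p$. Then $\omega=\ii\ddb u(Y)$ on $P\setminus D$, and $J\nabla(u_j(Y))$ is a Killing field there for $j=1,\dots,r$. If $r=n$, the coordinates at $p$ can be chosen so that $Y=x$.
\end{proposition}

\begin{proof}
The first assertion says that $B=0$. Let $e_j$ be the $j$-th basis vector of $\R^r$. By Lemma \ref{lem:free}, the functions $\varphi_c=b+u(Y+ce_j)$ satisfy $\det\sL\varphi_c=e^{\varphi_c}$ for small real $c$. Put $f=u_j(Y)$ and $f_2=u_{jj}(Y)$. Differentiating twice at $c=0$ gives
\[
\Delta f=f,\qquad(\Delta-1)f_2=|\nabla^{1,1}f|^2 .
\]
By the first equation, Bochner's formula becomes
\[
(\Delta-1)|\partial f|^2=|\nabla^{1,1}f|^2+|\nabla^{2,0}f|^2 .
\]
By Lemma \ref{lem:rank}, the Gram matrix of the $\theta_k$ for the metric $h(Y)$ is the inverse of $(u_{kl}(Y))$. Since $\partial f=\sum_ku_{jk}(Y)\theta_k$, we get $|\partial f|^2=f_2$. Thus $\nabla^{2,0}f=0$. As $f$ is real, $J\nabla f$ is a Killing field.

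If $r=n$, Lemma \ref{lem:rank} says that $A(y)=0$ for all $y$. The gradients of $u$ span $\R^n$, so each $a_j$ is pluriharmonic. Write $a_j=\phi_j+\overline\phi_j$ with $\phi_j$ holomorphic, and replace $w_j$ by $w_je^{-\phi_j}$.
\end{proof}

\section{Characterizations of locally symmetric varieties and of Siegel varieties}

\subsection{The converse of the volume form formula}

\begin{theorem}\label{thm:main}
Let $D$ be a normal crossing divisor in a complex manifold $\bX$. Let $\omega$ be a complete K\"ahler metric of finite volume on $X=\bX\setminus D$, with $\Ric\omega=-\omega$. Let $p$ lie on exactly $r\ge1$ branches of $D$.
\begin{enumerate}
\item If $\Phi$ is of toroidal type at $p$, then $\tX$ is a bounded symmetric domain.
\item Suppose instead that, in some coordinates $(w,\zeta)$ at $p$ with $D=\{w_1\cdots w_r=0\}$, the density of $\Phi$ depends only on $|w_1|,\dots,|w_r|$ and $\zeta$. Then a finite \'etale cover of $X$ has a locally symmetric direct factor of dimension at least $r$. In particular $X$ is locally symmetric if $r=n$, or if no finite \'etale cover of $X$ is a nontrivial product.
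\end{enumerate}
\end{theorem}

The hypothesis of (2) holds at every boundary point of a smooth toroidal compactification of a neat quotient, since the rotations of the $w_j$ come from automorphisms of the domain.

\begin{proof}
Write $\tX=\sD\times M$ as in Theorem \ref{thm:split}, and lift a small ball in $P\setminus D$ to $\tX$.

(1) The Killing fields of Proposition \ref{prop:killing} extend to $\tX$, so they are tangent to $\sD$. Hence the functions $u_j(Y)$ are locally constant along $M$. Since $(u_{jk})$ is invertible, so are the $Y_j$. Then $\omega=\ii\ddb u(Y)$ restricts to zero along $M$, and $M$ is a point.

(2) The rotations of $w_1,\dots,w_r$ preserve $\Phi$, hence $\omega$. Their generators extend to $\tX$, are tangent to $\sD$, and are independent over $\C$ on the ball. So $\dim\sD\ge r$.
\end{proof}

\subsection{The shape of a corner}
Let $V=\bigoplus V_i$ be a Euclidean Jordan algebra. Let its simple ideals $V_i$ have dimensions $n_i$, ranks $r_i$ and determinants $\det_i$, and let $\Omega\subset V$ be its symmetric cone. The invariant volume form of the tube domain $\Omega+\ii V$ has density $c\prod_i\det_i(\operatorname{Re}z)^{-2n_i/r_i}$, and the numbers $2n_i/r_i$ are integers (cf.\ \cite{FK}).

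\begin{theorem}\label{thm:corner}
In the setting of Theorem \ref{thm:main}, let $r=n$, and let $F$ be a local volume function at $p$ of any degree. Then there are a Euclidean Jordan algebra $V$, an isomorphism $\tX\cong\Omega+\ii V$ and a basis $A_1,\dots,A_n$ of $V$ contained in $\overline\Omega$, with the following properties.
\begin{enumerate}
\item The translations in $\Gamma$ form the lattice $2\pi\ii\sum_j\Z A_j$.
\item In suitable coordinates $w$ at $p$, the covering map sends $\sum z_jA_j$ to the point $w_j=e^{-z_j}$ whenever all $\operatorname{Re}z_j$ are large. Thus $\bX$ is, near $p$, the toroidal chart of the regular cone $\sum\R_{\ge0}A_j$.
\item $F(y)=c\prod_i\det_i\big(\sum_jy_jA_j\big)^{2n_i/r_i}$ for some $c>0$. In particular $F$ is a polynomial.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:free} the degree of $F$ is $2n$. So $\tX$ is a bounded symmetric domain by Theorem \ref{thm:main}. Choose coordinates with $Y=x$. Let $T=\{z\in\C^n\mid x_j>C\text{ for all }j\}$, with $C$ large. The map $z\mapsto w$ lifts to a locally biholomorphic map $\iota:T\to\tX$, and $\iota^*\omega=\ii\ddb u(x)$.

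Pull $\fg$ back to $T$ and regard its elements as holomorphic vector fields. It contains the space $\mathfrak u$ of imaginary translations. It also contains the Euler field $E=\sum z_j\partial_{z_j}$, because dilations change $u$ by constants. By Lemma \ref{lem:abelian}, $\fg$ contains no constant field outside $\mathfrak u$.

For $\xi\in\mathfrak u$ we have $[E,\xi]=-\xi$, so $\ad\xi$ is nilpotent. Hence all fields in $\fg$ have polynomial coefficients. It follows that $\ad E$ is diagonalizable, with integer eigenvalues at least $-1$, and that $\mathfrak u$ is its $(-1)$-eigenspace. As $\fg$ is semisimple, the eigenvalues are $0$ and $\pm1$. Since $\mathfrak u$ spans the tangent spaces over $\C$, the field $E$ has a nonzero component in every simple ideal.

Conjugate $-E$ into the closed positive Weyl chamber. In each simple ideal, the simple restricted roots take values in $\{0,1\}$ on $-E$, and the highest root takes the value $1$. The restricted root system of a simple Hermitian Lie algebra is $BC_l$ or $C_l$, and the second case is that of tube type (cf.\ \cite[Chapter III]{AMRT}, \cite{KW}). The highest roots are, respectively,
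\[
2\alpha_1+\dots+2\alpha_l\qquad\text{and}\qquad2\alpha_1+\dots+2\alpha_{l-1}+\alpha_l .
\]
So every ideal has type $C_l$, and only $\alpha_l$ is nonzero on $E$. This is the grading of the standard tube realization. We may thus identify $\tX$ with $\Omega+\ii V$ in such a way that $E$ is the Euler field and $\mathfrak u$ is the algebra of translations.

The holomorphic map $\iota$ now intertwines the translations and the Euler fields. Hence $\iota(z)=\sum z_jA_j$ for a basis $(A_j)$ of $V$. As $\iota(T)\subset\Omega+\ii V$, each $A_j$ lies in $\overline\Omega$. The fibres of $T\to X$ are exactly the orbits of $2\pi\ii\Z^n$, which gives (1) and (2). By \eqref{eq:free} at $w=0$, the density $\det(u_{jk})$ of $\Phi$ is a constant multiple of $1/F$. Comparison with the invariant volume form gives (3).
\end{proof}

\begin{corollary}\label{cor:siegel}
In Theorem \ref{thm:corner}, let $n=g(g+1)/2$ with $g\ge2$. Suppose that $F=F_0^{g+1}$ for an irreducible real polynomial $F_0$.
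\begin{enumerate}
\item $X=\Gamma\backslash\mathfrak H_g$ for an arithmetic lattice $\Gamma$. Moreover $F_0=c\det(\sum y_jA_j)$, with positive semidefinite matrices $A_j\in\Sym_g(\R)$.
\item Suppose that $F_0$ has odd total degree in some subset of the variables, as is always the case for odd $g$. Then a conjugate of $\Gamma$ is commensurable with the Siegel modular group.
\end{enumerate}
\end{corollary}

\begin{proof}
The polynomials $\det_i$ are irreducible. By Theorem \ref{thm:corner}(3), $V$ is simple, of rank $2n/(g+1)=g$. The only simple Euclidean Jordan algebra of rank $g$ and dimension $g(g+1)/2$ is $\Sym_g(\R)$ \cite[Chapter V]{FK}. So $\Gamma$ is a non-uniform lattice in $\mathrm{PSp}_{2g}(\R)$. By Margulis' arithmeticity theorem \cite{Ma}, it is commensurable with the integral points of a $\Q$-form of this group. This proves (1).

The degree of $F_0$ in the variables $y_j$, $j\in I$, is the rank $k$ of $\sum_{j\in I}A_j$. By Theorem \ref{thm:corner}(1), this sum is proportional to a rational nilpotent element of the Lie algebra. Its weight filtration defines a rational parabolic subgroup, namely the stabilizer of a $k$-dimensional isotropic subspace. In a non-split $\Q$-form of type $C_g$, such a subgroup can be rational only for even $k$ \cite{Ti}. So the form is split.
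\end{proof}

\subsection{Examples on the hypotheses}

\begin{example}[Finite volume is needed]\label{ex:volume}
Let $\Omega\supset O$ be a non-symmetric open convex cone in $\R^n$ containing no line. By Cheng and Yau, the tube $\Omega+\ii\R^n$ has a complete K\"ahler--Einstein metric whose volume density is a function of $\operatorname{Re}z$, homogeneous of degree $-2n$ (\cite{CY}, see also \cite{Fo}). The quotient by $2\pi\ii\Z^n$ contains the punctured unit polydisc in the coordinates $w_j=e^{-z_j}$. After adding the coordinate hyperplanes of the polydisc, the volume form is of toroidal type at the origin. But the tube is not a symmetric domain.
\end{example}

\begin{example}[Continuous data do not suffice]\label{ex:continuous}
Let $S$ be a Hilbert modular surface of neat level. Let $\overline S=S\cup D_S$ be a smooth toroidal compactification, and put $L=K_{\overline S}+D_S$. For large $m$, choose a smooth curve $C\in|2mL|$ disjoint from $D_S$. Let $\bX\to\overline S$ be the associated double cover branched along $C$, and let $D$ be the preimage of $D_S$.

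The divisor $K_{\bX}+D$ is the pullback of $(m+1)L$. Contracting $D$ gives a surface with cusp singularities and ample canonical class. By R.~Kobayashi \cite{Ko}, $X=\bX\setminus D$ has a complete metric with $\Ric\omega=-\omega$. Near $D$ the cover is \'etale, so the pullback $\omega_0$ of the metric of $S$ solves the same equation there.

Datar, Fu and Song \cite{DFS} proved that two such metrics near an isolated log canonical singularity, both complete towards it, have volume ratio tending to $1$. Hence $\omega^2/\omega_0^2$ extends continuously across $D$ with value $1$. By Proposition \ref{prop:direct}, formula \eqref{eq:main} holds at every corner of $D$, with real-analytic Hermitian metrics, a polynomial $F$ of degree $4$, and a continuous positive $d\sV$.

However, the Euler numbers are $e(S)=L^2/2$ and $e(C)=-2m(2m+1)L^2$. Therefore
\[
(K_{\bX}+D)^2=2(m+1)^2L^2<2(4m^2+2m+1)L^2=2e(X).
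\]
For a locally symmetric surface, Hirzebruch--Mumford proportionality \cite{Mu} would give $2e(X)$ or $3e(X)$ on the left. So $X$ is not locally symmetric.
\end{example}

\end{document}
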